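\documentclass{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{Periodic canals with a rough bottom which trap\\ all water-waves in a given range of frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear water-wave problem is studied in a three-dimensional periodic canal, partly covered by a rigid lid. Given a segment $[\lambda_-,\lambda_+]\subset(0,\infty)$ and a finite set inside it, we construct a connected canal with a piecewise smooth Lipschitz boundary whose spectrum in the segment is exactly this set. Each point of the set is a flat spectral band, that is, an eigenvalue of infinite multiplicity, and it has exponentially decaying eigenfunctions. Thus the spectrum of a periodic canal can be pure point, with prescribed eigenfrequencies, in an arbitrarily wide range. The main tool is a single slightly rough surface which prescribes the reflection of infinitely many evanescent waves at once.
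\end{abstract}

\section{Introduction}

\subsection{Statement of the problem.}

Let $\Pi$ be a connected Lipschitz domain in the half-space $\{x\in\mathbb R^3:x_3<0\}$ which is bounded in $x_2,x_3$ and invariant under a shift $x_1\mapsto x_1+T$. We call $\Pi$ a \emph{periodic canal}. Its free surface $\Lambda\ne\varnothing$ is the interior of $\partial\Pi\cap\{x_3=0\}$ in the plane $\{x_3=0\}$, and the rest of the boundary is rigid. The set $\Lambda$ may be disconnected, as happens when fixed bodies cover a part of the canal.

The velocity potential of a time-harmonic motion satisfies
\begin{equation}
\Delta\Phi=0\ \text{ in }\Pi,\qquad \partial_n\Phi=0\ \text{ on }\partial\Pi\setminus\overline\Lambda,\qquad \partial_{3}\Phi=\lambda\Phi\ \text{ on }\Lambda, \label{problem}
\end{equation}
where $\lambda$ is the squared frequency divided by the acceleration of gravity (see \cite{KMV}). A \emph{trapped mode} is a non-trivial weak solution $\Phi\in H^1(\Pi)$.

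By the spectrum of (\ref{problem}) we mean the spectrum of the self-adjoint Dirichlet-to-Neumann operator in $L^2(\Lambda)$. For $\eta\in[0,2\pi]$, the problem with the condition $\Phi(x_1+T,x_2,x_3)=e^{i\eta}\Phi(x)$ has eigenvalues
\begin{equation}
0\le M_1(\eta)\le M_2(\eta)\le\dots\to+\infty. \label{floquet}
\end{equation}
They are the min-max values of the quotient $\int|\nabla\Phi|^2dx\big/\int_\Lambda|\Phi|^2ds$, both integrals being taken over one period. The spectrum is the union of the bands $M_n([0,2\pi])$ (see \cite{Ku,BRT}). A number which belongs to (\ref{floquet}) for every $\eta$ is called a \emph{flat band}. It is an eigenvalue of (\ref{problem}) of infinite multiplicity.

\subsection{Trapped modes and flat bands.}

Trapped modes in a canal go back to Ursell \cite{Ur}. Cardone, Durante and Nazarov \cite{CDN} proved that a symmetric body, whose rough upper side is close to the free surface, supports any given finite number of them with eigenvalues in a given interval $(0,d)$. These eigenvalues lie on the continuous spectrum, which fills $[0,\infty)$, so that at every frequency there are also waves which escape. We ask how far trapping can be pushed. Can the shape of a canal trap \emph{all} waves in a range of frequencies, and do so at frequencies chosen in advance?

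Periodic canals can have spectral gaps and very narrow bands \cite{BRT,NT}, but they have a trapped mode only if a band is exactly flat. This possibility is pointed out in \cite[Remark 3.7]{BRT}. We know of no example for water-waves, and the known results point the other way. Absolute continuity holds for periodic Schr\"odinger operators \cite{Th}, for planar periodic waveguides \cite{SW,SS}, and for periodic elliptic operators with a mirror symmetry that reverses a direction of periodicity \cite{Fr}. It also holds for the lower part of the water-wave spectrum over a nearly flat periodic bottom in two dimensions \cite{LMS}. The general conjecture for smooth second-order operators is discussed in \cite[Conjecture 6.13]{Ku}. Filonov's counterexample \cite{Fi} with H\"older coefficients rests on a compactly supported eigenfunction, which harmonic functions do not allow.

We answer the question affirmatively. The proof combines the following devices:
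\begin{itemize}
\item The Dirichlet condition on a plane of symmetry.
\item Resonators made of wells and thin tubes.
\item Repeated passage to a solution which decays faster.
\item Control of reflection by a rough floor.
\end{itemize}

The first device comes from \cite{ELV} and is also used in \cite{CDN}. It makes all waves evanescent in the covered parts of the canal.

The resonators place the required number of bands in the given range. They are described by a finite network whose parameters are then tuned exactly. This is in the spirit of Colin de Verdi\`ere \cite{CdV} and of Nazarov's tuning of embedded eigenvalues \cite{Na}.

To flatten a band, we make the field of one resonator decay superexponentially to the right without exciting the later resonators of the same frequency. Green's formula then takes care of the left side. The idea of switching infinitely often between solutions which oscillate in two different transverse directions is due to Pli\'s and Miller. Krymskii, Logunov and Pagano \cite{KLP}, who review this idea, use it to obtain double exponential decay in a cylinder. In those constructions the coefficients are variable and are chosen afresh for each switch. Here the equation is Laplace's, and all switches have to be made by the same periodic boundary.

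Each switch takes place at a step in the bottom, next to a deep trench. The floor of the trench converts a small part of a rapidly decaying wave into a prescribed combination of slower waves. The steps more than make up for this loss in the rate of decay. The waves are steered by finitely many modes at an exponential cost, as in the method of Lebeau and Robbiano \cite{LR}. The main difficulty is that one floor $z=h(y)$ has to serve infinitely many rates $K$, and it is not a small perturbation when $Kh$ is large. This is overcome in Theorem \ref{floor}.

\subsection{Description of the result.}

\begin{theorem}\label{main}
Let $0<\lambda_-<\lambda_1\le\dots\le\lambda_N<\lambda_+$. There exists a periodic canal with a piecewise smooth boundary such that, for every $\eta$, the entries of (\ref{floquet}) in $[\lambda_-,\lambda_+]$ are exactly $\lambda_1,\dots,\lambda_N$, multiplicities included.

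In particular, the spectrum of problem (\ref{problem}) in $[\lambda_-,\lambda_+]$ is the set $\{\lambda_1,\dots,\lambda_N\}$. Every $\lambda_i$ is an isolated eigenvalue of infinite multiplicity, and it has trapped modes which decay exponentially as $x_1\to\pm\infty$.
\end{theorem}

Only finitely many bands meet a bounded segment, so the theorem gives all pure point spectra which are possible inside such a segment. The restriction $\lambda_->0$ is necessary, because $M_1(0)=0<M_1(\pi)$.

The canal has two parallel vertical side walls and a horizontal lid, and its free surface consists of wells in the lid. The bottom is piecewise constant except for the floors of finitely many trenches in each period. These floors are graphs of small $C^\infty$ functions. Section \ref{sec2} treats the floors and Section \ref{sec3} the junctions and resonators. Theorem \ref{main} is proved in Section \ref{sec4}.

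\section{Reflection from the rough floor}\label{sec2}

\subsection{Modes in a duct.}

Until Section \ref{last} we work in the halves $x_2>0$ of symmetric domains. A \emph{solution} is a real harmonic function with the Dirichlet condition on $\{x_2=0\}$ and the Neumann condition on the rigid walls.

A \emph{duct of size} $w\in\mathbb N$ is a cylinder with the cross-section $(0,\pi w)\times(0,\pi/2)\ni y$, where $y_2=x_2$. Its modes are
\[
\varphi_\xi(y)=c_\xi\cos(\xi_1y_1)\sin(\xi_2y_2),\qquad \xi\in\Xi_w=\{(j/w,\mu):\ j=0,1,2,\dots,\ \mu=1,3,5,\dots\},
\]
with $c_\xi>0$ fixed by $2|\xi|\int\varphi_\xi^2\,dy=1$. We call $|\xi|\ge1$ the \emph{rate} of the mode. In the space $\ell^2(\Xi_w)$, let $e_\xi$ be the basis vectors, $\rho$ the operator of multiplication by $|\xi|$, and $P_L$ the projection onto the rates $|\xi|\le L$.

Consider a bounded piece of the canal which ends in ducts. The terminal cross-sections are called \emph{ports}. Let $s$ be the outward axial coordinate which vanishes on a port. The \emph{incoming} and \emph{outgoing} amplitudes $a,b\in\ell^2$ of an $H^1$ solution $u$ are defined by
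\[
u=\sum(a_\xi+b_\xi)\varphi_\xi,\qquad\partial_su=\sum|\xi|(a_\xi-b_\xi)\varphi_\xi\qquad\text{at }s=0 .
\]
Prescribing $a$ means prescribing $\partial_su+\rho u$. In a piece without free surface this is a coercive problem, and two solutions satisfy
\[
\int\nabla u\cdot\nabla u'\,dx=\tfrac12\langle a-b,a'+b'\rangle ,
\]
with summation over the ports. Hence, for such a piece, \emph{the map $a\mapsto b$ is symmetric and has norm at most one}. If $a$ is finitely supported, $u$ extends to the semi-infinite ducts as
\begin{equation}
\sum\bigl(a_\xi e^{|\xi|s}+b_\xi e^{-|\xi|s}\bigr)\varphi_\xi(y). \label{series}
\end{equation}

\subsection{The theorem on reflection.}

Let $z$ be the downward coordinate in a vertical duct of size $w$. The piece $\{-1<z<h(y)\}$ has the floor $z=h(y)$ and one port $z=-1$. We denote its map $a\mapsto b$ by $\mathcal R(h)$. Straightening the floor shows that $\mathcal R(h)$ depends continuously on $h\in C^1$.

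Let $R\in\mathbb N$ and $w\in\{1,R\}$. Suppose that $\xi^k\in\Xi_w$ and $K_k=|\xi^k|$, $k\ge1$, satisfy
\begin{equation}
K_1\ge K_*,\qquad K_{k+1}\ge256K_k,\qquad R^{-1}\le\xi^k_1/\xi^k_2\le R. \label{lac}
\end{equation}
Put $\mathbb T=\mathbb R^2/(2\pi w\mathbb Z\times2\pi\mathbb Z)$. Consider the real trigonometric polynomials on $\mathbb T$ with frequencies $|p|\le2K_k$ which are even in $y_1$ and in $y_2$ and are $\pi$-periodic in $y_2$. In this space let $\mathcal H_k$ be the closed $L^2$ ball of radius $e^{-\sqrt{K_k}}$ about zero. We give $\mathcal H=\prod_k\mathcal H_k$ the product topology and write $h$ both for a sequence $(h_k)\in\mathcal H$ and for its sum $\sum h_k$. The series converges in $C^\infty$, uniformly on $\mathcal H$.

\begin{theorem}\label{floor}
There exist an absolute constant $\theta\in(0,1/10)$ and constants $K_*,C_*$ depending only on $R$ with the following property. Under (\ref{lac}), there are continuous maps $\mathcal T_k:\mathcal H\times P_{\theta K_k}\ell^2\to\mathcal H_k$ such that the relations
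\[
\mathcal T_k(h,\beta)=h_k,\qquad\|\beta\|\le e^{-C_*K_k}
\]
imply $P_{\theta K_k}\mathcal R(h)e_{\xi^k}=\beta$.
\end{theorem}

The proof occupies the rest of this section. We fix $k$ and write
\[
\xi=\xi^k,\quad K=K_k,\quad\delta=e^{-\sqrt K},\quad\sigma=\theta K,\quad\tau=5\sigma,\quad h^\circ=\sum_{j<k}h_j,\quad u_0=\cos(\xi_1y_1)\sin(\xi_2y_2).
\]
The number $\theta$ is chosen in Lemma \ref{approx}. After it we choose a small $\nu\in(0,\theta)$ depending on $R$, and then a large $K_*$. The constants $c,C$ in this section depend only on $R$, and not on $\nu$. Norms of functions without a subscript are $L^2$ norms.

For $\gamma\ge0$ put $\varpi(r)=(1+r)^{10}e^{\gamma r}$ and $|f|_\gamma=\sum_p\varpi(|p|)|\widehat f(p)|$. This is a Banach algebra norm. If $\gamma=4K^{-1/2}$ and $j<k$, then $2\gamma K_j\le\frac12\sqrt{K_j}$. Therefore, for large $K_*$,
\begin{equation}
|h|_0+|\nabla h|_0\le\nu,\qquad|\nabla h^\circ|_{4K^{-1/2}}\le\nu,\qquad\sup|h-h^\circ|\le CK\delta,\qquad\sup|h-h^\circ-h_k|\le\delta^2. \label{small}
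\end{equation}
By reflection in the walls, solutions become harmonic functions in
\[
\Omega_h=\{(y,z)\in\mathbb T\times\mathbb R:\ z<h(y)\}
\]
with the Neumann condition on the smooth surface $S_h=\partial\Omega_h$. The orientation is given by $(y_1,y_2,z)$, and $*$ is the Euclidean Hodge operator.

\subsection{Approximate solutions.}

We need boundary layers whose size on the floor is $e^{-Kh}$. They are constructed together with vector potentials, so that all discrepancies will be paired with gradients only.

\begin{lemma}\label{approx}
Let $(g,\gamma)$ be either $(h,0)$ or $(h^\circ,4K^{-1/2})$, and let $t=z-g(y)$. For every frequency $\zeta$ with $|\zeta|\ge K/20$ and every unit vector $\mathbf f\in\mathbb C^2$ there is $X=(X_0,\dots,X_3)\in H^1(\mathbb T\times\mathbb R_-)$ with $(X_1,X_2)=e^{i\zeta\cdot y}\mathbf f$ at $t=0$, such that
\[
W=e^{\tau t-Kg}X_0,\qquad\alpha=e^{\tau t-Kg}(X_1dy_1+X_2dy_2+X_3dt),\qquad r=d\alpha+*dW
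\]
satisfy
\begin{equation}
\|e^{Kg-\tau t}r\|\le C|\zeta|^{1/2}/\varpi(|\zeta|/2). \label{resid}
\end{equation}
If $|\zeta|=K$ and $\mathbf f=iK^{-1}(-\zeta_2,\zeta_1)$, then in addition
\begin{equation}
|\nabla^jX|\le CK^j\ \ (j\le4),\qquad|e^{Kg-\tau t}r|\le\frac{CK^2}{\varpi(K/2)},\qquad\nabla_yX_0|_{t=0}=i\zeta e^{i\zeta\cdot y}+O(\nu K). \label{point}
\end{equation}
\end{lemma}

\textbf{Proof.} Let $A$ be the vector of the coefficients of $\alpha$ in the coordinates $(y,t)$. In these coordinates the equation $r=0$ reads $\mathcal A\nabla W+\operatorname{curl}A=0$, where $\mathcal A-I$ is a polynomial in $\nabla g$ without constant term. We add the equation $\operatorname{div}A=0$. In terms of $X$ the system becomes $(\mathbf D+\mathbf E)X=0$, where $\mathbf D(W,A)=(\nabla W+\operatorname{curl}A,\operatorname{div}A)$. The coefficients of $\mathbf E$ do not depend on $t$. In the norm $|\cdot|_\gamma$, those of first order are $O(\nu)$ and those of order zero are $O(\tau+\nu K)$, with absolute constants.

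Consider $\mathbf D$ at a tangential frequency $p\ne0$. After a rotation which makes $p=(|p|,0)$, its components are
\[
i|p|X_0-X_2',\qquad X_0'+i|p|X_2,\qquad X_1'-i|p|X_3,\qquad X_3'+i|p|X_1.
\]
These are two Cauchy--Riemann systems on $t<0$. If $X_1(0)=X_2(0)=0$, integration by parts gives
\[
\|\mathbf DX\|^2=\|X'\|^2+|p|^2\|X\|^2=:\|X\|_p^2 .
\]
This isometry is onto $L^2$. Indeed, the two components of a decaying solution of a Cauchy--Riemann system have equal moduli, so the adjoint problem has only the trivial solution.

For $X=\sum X^p(t)e^{ip\cdot y}$ put
\[
\|X\|_{(0)}=\sum\varpi(|p-\zeta|)\|X^p\|,\qquad\|X\|_{(1)}=\sum\varpi(|p-\zeta|)\|X^p\|_p ,
\]
and let $Q$ be the projection onto the frequencies $|p|\ge K/40$. For $X=QX$ we have $\|\mathbf EX\|_{(0)}\le C_0(\theta+\nu)\|X\|_{(1)}$ with an absolute $C_0$. We fix $\theta<1/10$ with $C_0\theta\le1/4$. Subtract the lifting $(0,\mathbf f,0)e^{|\zeta|t+i\zeta\cdot y}$ and use the Neumann series. This gives a unique $X=QX$ with the required boundary values and
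\begin{equation}
Q(\mathbf D+\mathbf E)X=0,\qquad\|X\|_{(1)}\le C|\zeta|^{1/2}. \label{proj}
\end{equation}
The discrepancy is $(I-Q)\mathbf EX$, and its frequencies satisfy $|p-\zeta|\ge|\zeta|/2$. This proves (\ref{resid}).

Let $|\zeta|=K$. Since $\sup|X^p|\le|p|^{-1/2}\|X^p\|_p$, we have $\sum\varpi(|p-\zeta|)\sup|X^p|\le C$. A derivative in $y$ costs a factor $K$ and one power of $1+|p-\zeta|$ in the weight. So does a derivative in $t$. Indeed, the coefficient of $\partial_t$ in $\mathbf D$ is an orthogonal matrix, so (\ref{proj}) can be solved for $\partial_tX$ by another Neumann series. This yields the first two estimates in (\ref{point}).

For $g=0$ and the indicated $\mathbf f$, the solution is $X^\flat=(1,\mathbf f,0)e^{(K-\tau)t+i\zeta\cdot y}$. The operator $\mathbf E$ differs by $O(\nu)$ from its value at $g=0$. Hence $\|X-X^\flat\|_{(1)}\le C\nu K^{1/2}$, and the last estimate follows. $\blacksquare$

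\subsection{Slow waves on the floor.}

Let $a\in P_\sigma\ell^2$, and let $U$ be the solution in $\Omega_h$ with the incoming amplitudes $a$. It grows at most like $e^{\sigma|z|}$ as $z\to-\infty$. Put
\[
G(y)=e^{-Kh(y)}\nabla_y\bigl[U(y,h(y))\bigr],\qquad\mathcal N=\|e^{\tau(z-h)-Kh}\nabla U\|_{L^2(\Omega_h)} .
\]
Let $G^\circ$ be the part of the Fourier series of $G$ with frequencies $|p|<K/20$.

\begin{lemma}\label{slow}
We have $\mathcal N\le CK\|G\|$, $\ \|G-G^\circ\|\le K^{-1}\|G\|$ and $\|a\|\le e^{CK}\|G\|$.
\end{lemma}

\textbf{Proof.} We begin with a Carleman estimate. Put
\[
\Psi=\sigma\bigl(2z+e^zB(y)\bigr),\qquad B=e^{-h}\bigl(1-(2+\theta^{-1})h\bigr).
\]
Then $B-1=O(\nu)$ in $C^4$, $\Psi=\sigma-Kh$ on $S_h$, and $2\sigma\le\partial_z\Psi\le4\sigma$. The Hessian is $\Psi''=\sigma e^z(dz^2+O(\nu))$.

Let $V$ be a component of $\nabla U$. The function $v=e^\Psi V$ decays exponentially as $z\to-\infty$ and satisfies
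\[
F:=\Delta v+|\nabla\Psi|^2v=2\nabla\Psi\cdot\nabla v+v\Delta\Psi .
\]
Put $I=\int_{S_h}(\sigma|\nabla v|^2+\sigma^3v^2)$. Multiplying the two expressions for $F$ and integrating by parts over $\Omega_h$, we get
\[
\int F^2+2\int\Psi''(\nabla v,\nabla v)+\int\Bigl(2\Psi''(\nabla\Psi,\nabla\Psi)-\tfrac12\Delta^2\Psi\Bigr)v^2\le CI .
\]
For small $\nu$ and large $\sigma$ this gives
\[
\int F^2+\sigma^3\int e^zv^2\le C\nu\sigma\int e^z|\nabla v|^2+CI .
\]
On the other hand, multiplication of the definition of $F$ by $e^zv$ gives
\[
\sigma\int e^z|\nabla v|^2\le C\Bigl(\int F^2+\sigma^3\int e^zv^2+I\Bigr).
\]
Hence $\sigma^3\int e^zv^2\le CI$.

In $\Omega_h$ we have $\Psi+z/2\ge\sigma-Kh+\tau(z-h)-C$. On $S_h$, the Neumann condition and the Laplace equation express $\nabla U$ and $\nabla^2U$ through the first and second derivatives of $U(y,h(y))$, with bounded coefficients. Therefore
\begin{equation}
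\mathcal N\le C(K\|G\|+\|\nabla G\|). \label{carl}
\end{equation}

Now take $W,\alpha,r$ from Lemma \ref{approx} with $g=h$. Since $\tau>\sigma$, there is no contribution from infinity in Stokes' formula. The Neumann condition gives $\int\nabla W\cdot\nabla U=0$, so that
\begin{equation}
\int_{S_h}\alpha\wedge dU=\int_{\Omega_h}r\wedge dU . \label{stokes}
\end{equation}
The left-hand side is $\int_{\mathbb T}(\mathbf f_1G_2-\mathbf f_2G_1)e^{i\zeta\cdot y}dy$. By (\ref{resid}), $|\widehat G(\zeta)|\le C|\zeta|^{-9}\mathcal N$ for $|\zeta|\ge K/20$, and thus $\|G-G^\circ\|_{H^1}\le CK^{-7}\mathcal N$. Together with (\ref{carl}) this proves the first two assertions. The third follows from the first by considering the series (\ref{series}) in the slab $-2<z<-1$. $\blacksquare$

\begin{lemma}\label{observ}
The function $\Theta=\nabla u_0\cdot G^\circ$ belongs to the linear span of $\mathcal H_k$, and $\|\Theta\|\ge cK\|G\|$.
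\end{lemma}

\textbf{Proof.} Both $u_0$ and $U$ are even in $y_1$, odd in $y_2$, and change sign when $y_2$ is shifted by $\pi$. So $\Theta$ has the required symmetries, and its frequencies do not exceed $2K$.

Consider on a square of side $10$ the functions $f=\cos(n_1y_1+\phi_1)\sin(n_2y_2+\phi_2)$, where $n$ is a unit vector with $R^{-1}\le n_1/n_2\le R$. They form a compact family. We claim that all vector fields $Y\in H^1$ satisfy
\begin{equation}
\|Y\|^2\le200\|\nabla Y\|^2+C\|\nabla f\cdot Y\|^2. \label{fried}
\end{equation}
Otherwise compactness gives $f$ and $Y$ with $\|Y\|=1$, $\|\nabla Y\|^2\le1/200$ and $\nabla f\cdot Y=0$. Suppose, for instance, that $|n_2|\ge2^{-1/2}$. The square is crossed by a line on which $\sin(n_2y_2+\phi_2)=0$ and by a line on which $\cos(n_2y_2+\phi_2)=0$. Since $n_1\ne0$, the component $Y_2$ vanishes on the first line and $Y_1$ on the second. The Friedrichs inequality gives $\|Y\|^2\le100\|\nabla Y\|^2$, a contradiction.

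Apply (\ref{fried}) to $G^\circ$ in the variables $Ky$ and average over all translates of the square. Since $\|\nabla G^\circ\|\le K\|G^\circ\|/20$, we obtain $\|G^\circ\|^2\le\frac12\|G^\circ\|^2+CK^{-2}\|\Theta\|^2$. It remains to use Lemma \ref{slow}. $\blacksquare$

\subsection{Calculating the reflected amplitudes.}

\begin{lemma}\label{hadamard}
There is a number $C_\xi\in(0,e^{CK}]$ such that
\[
C_\xi\langle\mathcal R(h)e_\xi,a\rangle=-2\int_{\mathbb T}h_k\Theta\,dy+O(\nu K\delta)\|G\| .
\]
\end{lemma}

\textbf{Proof.} The function $W_{\rm in}=e^{-Kz}u_0$ and the form $\alpha_{\rm in}=K^{-1}(\partial_2W_{\rm in}\,dy_1-\partial_1W_{\rm in}\,dy_2)$ satisfy $d\alpha_{\rm in}+*dW_{\rm in}=0$. Green's formula in $\{-1<z<h\}$ and the symmetry of $\mathcal R(h)$ give
\begin{equation}
\int_{S_h}\alpha_{\rm in}\wedge dU=-\int_{S_h}U\,\partial_nW_{\rm in}=C_\xi\langle\mathcal R(h)e_\xi,a\rangle,\qquad C_\xi=2Ke^K\int_{\mathbb T}\varphi_\xi u_0\,dy. \label{inc}
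\end{equation}

The function $u_0$ is a combination of four exponentials $e^{i\zeta\cdot y}$ with $|\zeta|=K$. Let $X,W,\alpha,r$ be the same combination of the objects in the second part of Lemma \ref{approx}, with $g=h^\circ$. Then the restriction of $\widetilde\alpha=\alpha_{\rm in}+\alpha$ to $S_{h^\circ}$ vanishes. Since $\varpi(K/2)\ge cK^{10}\delta^{-2}$, the weighted discrepancy $e^{Kh^\circ-\tau t}r$ is at most $\delta^2$ for $t<0$, both pointwise and in $L^2$.

Extend $X$ to $0<t<K^{-1}$ by its Taylor polynomial of degree two in $t$. By (\ref{small}) and (\ref{point}), the weighted discrepancy is $O(K^3\delta)$ in the layer between $S_{h^\circ}$ and $S_h$, whose thickness is $O(K\delta)$. The weights built from $h$ and from $h^\circ$ are comparable. So (\ref{stokes}), applied to the extended fields, and Lemma \ref{slow} give
\begin{equation}
\Bigl|\int_{S_h}\alpha\wedge dU\Bigr|\le CK^5\delta^{3/2}\|G\|. \label{refl}
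\end{equation}

Write $\widetilde\alpha=\widetilde A_1dy_1+\widetilde A_2dy_2+\widetilde A_3dz$. The difference of its restrictions to $S_h$ and $S_{h^\circ}$, regarded as forms on $\mathbb T$, equals
\[
d\int_{h^\circ}^h\widetilde A_3\,dz+\sum_{j=1,2}\Bigl(\int_{h^\circ}^h(\partial_z\widetilde A_j-\partial_j\widetilde A_3)\,dz\Bigr)dy_j .
\]
The exact term does not contribute to the integral against $dU$. With a prime denoting the horizontal part of a vector, we obtain
\[
\int_{S_h}\widetilde\alpha\wedge dU=\int_{\mathbb T}\Bigl(\int_{h^\circ}^h(\operatorname{curl}\widetilde A)'\,dz\Bigr)\cdot e^{Kh}G\,dy .
\]
Between the two surfaces, (\ref{small}) and (\ref{point}) show that
\[
e^{Kh}(\operatorname{curl}\widetilde A)'=-e^{Kh}\bigl(\nabla(W_{\rm in}+W)\bigr)'+O(K^3\delta)=-2\nabla u_0+O(\nu K).
\]
Since $\|h-h^\circ\|\le2\delta$, the integral equals $-2\int(h-h^\circ)\nabla u_0\cdot G\,dy+O(\nu K\delta)\|G\|$. For large $K_*$, the replacement of $h-h^\circ$ by $h_k$ and of $G$ by $G^\circ$ stays within this error, and so does the term (\ref{refl}). Now (\ref{inc}) gives the assertion. $\blacksquare$

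\medskip
\textbf{Proof of Theorem \ref{floor}.} Given $h$ and $\beta$, put $a=P_\sigma\mathcal R(h)e_\xi-\beta$ and form the corresponding $U$, $G$ and $\Theta$. Let $\mathcal T_k(h,\beta)$ be the point of the ball $\mathcal H_k$ nearest to $h_k+\Theta$. This map is continuous.

Suppose that $\mathcal T_k(h,\beta)=h_k$ and $a\ne0$. Then $\Theta\ne0$ by Lemmas \ref{slow} and \ref{observ}, and therefore $h_k=\delta\Theta/\|\Theta\|$. For small $\nu$, Lemmas \ref{observ} and \ref{hadamard} give $C_\xi\langle\mathcal R(h)e_\xi,a\rangle\le-cK\delta\|G\|$. By Lemma \ref{slow},
\[
\langle\mathcal R(h)e_\xi,a\rangle\le-e^{-C_*K}\|a\|
\]
with a suitable $C_*$. But $\langle\mathcal R(h)e_\xi,a\rangle=\|a\|^2+\langle\beta,a\rangle>-\|\beta\|\,\|a\|$. This is impossible when $\|\beta\|\le e^{-C_*K}$. $\blacksquare$

\section{Junctions and resonators}\label{sec3}

\subsection{The junctions.}

Let $J(w^-,w)$ be the product of the interval $0<x_2<\pi/2$ and the interior of the polygon
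\[
[-1,0]\times[-2-\pi w^-,-2]\ \cup\ [0,2+\pi w]\times[-2-\pi w,-2]\ \cup\ [1,1+\pi w]\times[-3-\pi w,-2]
\]
in the plane $(x_1,x_3)$. Its top $x_3=-2$ is a part of the rigid lid. It has three ports: the \emph{inlet} $x_1=-1$ of size $w^-$, the \emph{outlet} $x_1=2+\pi w$ of size $w$, and the \emph{trench} $x_3=-3-\pi w$ of size $w$. They are marked by the superscripts $-$, $+$ and $\downarrow$. In horizontal ducts $y_1$ is the distance to the lid.

We shall use the widening junction $J(1,R)$, the narrowing junction $J(R,1)$, and the junction $J(1,1)$ with a resonator on top.

\subsection{The resonators.}\label{reson}

Let $L_0\ge1$ be given. For $|\xi|\le L_0$, let $v_\xi$ be the solution in $J(1,1)$ whose only incoming amplitude is $a^+=e_\xi$. Let $n_*$ be the number of these solutions. By uniqueness in the Cauchy problem, they are linearly independent on every open part of the lid. So there are points $O_1,\dots,O_{n_*}$ of the lid, with distinct coordinates $x_1\in(0,1)$, for which the matrix $(v_\xi(O_k))$ is invertible. Shift them slightly in the direction of increasing $x_2$ to points $O_k'$. Then
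\[
\sum_kv_\xi(O'_k)=\sum_k\kappa_kv_\xi(O_k),\qquad|\xi|\le L_0,
\]
with numbers $\kappa_k$ close to one, and hence positive.

Choose polygons $\omega_1,\omega_2$ in the strip $0<x_2<\pi/2$, with disjoint closures, on the two sides of a broken line which separates the points $O_k$ from the points $O_k'$. The polygon $\omega_1$ is the one nearer to the plane $x_2=0$. The \emph{wells} are the prisms $\omega_1\times(-1,0)$ and $\omega_2\times(-1,0)$, and their tops form the free surface. The first well stands above the points $O_k$ and the second above the points $O'_k$.

We join these parts by disjoint straight circular tubes which meet plane faces at right angles. (The polygons are given sides parallel to the $x_1$-axis for this purpose.) A tube has \emph{weight} $t$ if its cross-sectional area divided by its length is $\varepsilon^2t$. The tubes are the following:
\begin{itemize}
\item a horizontal tube of weight $t_0$ from the first well to the plane $x_2=0$;
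\item a horizontal tube of weight $\chi$ between the wells;
\item vertical tubes of weights $t_1,\dots,t_{n_*}$ from the first well to the points $O_k$;
\item vertical tubes of weight $\chi$ from the second well to the points $O_k'$.
\end{itemize}
The spectral parameter on the free surface is $\varepsilon^2\lambda$ with $\lambda\in\{\lambda_1,\dots,\lambda_N\}$. The factor $\varepsilon^2$ will be removed at the end by a dilation.

Let $\overline u$ be the mean of $u$ over the top of the first well. We consider the identity
\begin{equation}
\int\nabla u\cdot\nabla\psi-\varepsilon^2\lambda\int_\Lambda u\psi=\int_{\rm ports}\psi\,\partial_su+\varepsilon^2q\,\overline\psi \label{weak}
\end{equation}
for all $\psi\in H^1$ vanishing at $x_2=0$, with given incoming amplitudes $a$. In the \emph{free} problem $q=0$. In the \emph{constrained} problem the value $\overline u=d$ is given and $q\in\mathbb R$ is unknown.

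The limit network, for the means $u_1,u_2$ over the tops of the two wells, is
\begin{equation}
\Bigl(t_0+\chi+\sum_{k\ge1}t_k-\lambda|\omega_1|\Bigr)u_1-\chi u_2=q,\qquad
-\chi u_1+\bigl((n_*+1)\chi-\lambda|\omega_2|\bigr)u_2=0. \label{net}
\end{equation}
Let $\chi$ be small, $\lambda=\lambda_i$ and $u_1=1$. Then $u_2$ is negative, of order $\chi$, and independent of $t=(t_0,\dots,t_{n_*})$. The map
\begin{equation}
t\mapsto\Bigl(q,\ \Bigl\{\sum_{k\ge1}\bigl(t_kv_\xi(O_k)+\chi u_2v_\xi(O_k')\bigr)\Bigr\}_{|\xi|\le L_0}\Bigr)=:\mathbf B(t-t^{i}) \label{affine}
\end{equation}
is affine, with an invertible linear part $\mathbf B$. Its zero $t^i$ has the positive entries $t^i_k=-\chi u_2\kappa_k=O(\chi^2)$, $k\ge1$, and $t^i_0=\lambda_i|\omega_1|+O(\chi)$. At $t=t^i$ the determinant of (\ref{net}) is $\lambda(\lambda-\lambda_i)|\omega_1||\omega_2|+O(\chi)$.

We fix a small $\chi$ and then small closed balls $\mathcal B_i$ centred at $t^i$, so that on $\mathcal B_i$ the following holds. All weights are positive. The determinant of (\ref{net}) is non-zero for $\lambda=\lambda_j\ne\lambda_i$. Finally,
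\begin{equation}
\chi|u_1-u_2|^2+\sum_{k\ge1}t_k|u_1|^2+n_*\chi|u_2|^2\le\tfrac12\lambda_-\bigl(|\omega_1||u_1|^2+|\omega_2||u_2|^2\bigr)\quad\text{for all }u_1,u_2. \label{lowmodes}
\end{equation}
A resonator with $t\in\mathcal B_i$ is said to be of \emph{type} $i$. For such a resonator we always use the constrained problem if $\lambda=\lambda_i$, and the free problem otherwise.

\begin{lemma}\label{res}
For sufficiently small $\varepsilon$ these problems are uniquely solvable, and the maps $(a,d)\mapsto(b,q)$ are bounded and continuous in $t\in\mathcal B_i$. For $\lambda=\lambda_i$, $a=0$ and $d=1$, the point
\[
t-\mathbf B^{-1}\bigl(q,\varepsilon^{-2}P_{L_0}b^+\bigr)
\]
lies in the ball concentric with $\mathcal B_i$ and of half its radius.
\end{lemma}

\textbf{Proof.} Let $u$ satisfy (\ref{weak}) with $a=0$. Let $u_1,u_2$ be its means and $m=|u_1|+|u_2|$. Let $E_j$ be the continuous function which equals one in the $j$-th well, vanishes in the other well, in $J(1,1)$ and at $x_2=0$, and is linear along the tubes.

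The test function $\psi=u-u_1E_1-u_2E_2$ has zero mean over both tops. The Poincar\'e inequality in the wells therefore gives $\|\nabla u\|^2\le C\varepsilon m\|\nabla u\|+C\varepsilon^2\|\nabla u\|^2$, that is, $\|\nabla u\|\le C\varepsilon m$. In the wells and in $J(1,1)$ the trace operator maps $H^1$ into $L^4$, and the ends of the tubes have areas of order $\varepsilon^2$. Hence the mean of $u$ over each end differs by $O(\varepsilon^{1/2}m)$ from the corresponding value $u_1$, $u_2$ or $0$.

Testing with $E_1$ and $E_2$ now gives (\ref{net}) with errors $O(\varepsilon^{1/2}m)$. In the homogeneous problems it follows that $m\le C\varepsilon^{1/2}m$, so $u=0$. The Fredholm alternative gives solvability. Continuity in $t$ follows by a change of variables which rescales the radii of the tubes.

Let $\lambda=\lambda_i$ and $d=1$. Extend $v_\xi$ into the vertical tube above a point $O$ as
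\[
v_\xi(O)(1-s)+\bigl(v_\xi(x_1,x_2,-2)-v_\xi(O)\bigr)(1-s/\varepsilon)_+,\qquad s=x_3+2,
\]
and by zero into the rest of the resonator. The gradient of the second term has $L^2$ norm $O(\varepsilon^{3/2})$. Green's formula gives
\[
b^+_\xi=-\int_{\rm tubes}\nabla u\cdot\nabla v_\xi=\varepsilon^2\sum_{k\ge1}\bigl(t_kv_\xi(O_k)+\chi u_2v_\xi(O_k')\bigr)+O(\varepsilon^{5/2}).
\]
Thus $(q,\varepsilon^{-2}P_{L_0}b^+)$ differs from (\ref{affine}) by $O(\varepsilon^{1/2})$, uniformly on $\mathcal B_i$. $\blacksquare$

\medskip
From now on $\varepsilon$ is fixed. We take it so small that, in addition, every function on a well with zero mean over its top satisfies
\begin{equation}
\int_{\rm well}|\nabla u|^2\ge2\varepsilon^2\lambda_+\int_{\rm top}|u|^2. \label{highmodes}
\end{equation}

\subsection{Control of the outgoing amplitudes.}

We use the standard propagation of smallness, a consequence of the three-ball inequality (see \cite{ARRV}). If $\mathcal O$ is a connected open set, $B\subset\mathcal O$ is a ball and $E\subset\mathcal O$ is compact, then there are $C$ and $\gamma\in(0,1)$ such that all harmonic functions in $\mathcal O$ satisfy
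\begin{equation}
\sup_E|v|\le C\|v\|_{L^2(B)}^\gamma\|v\|_{L^2(\mathcal O)}^{1-\gamma}. \label{prop}
\end{equation}
In the next two lemmas one port of a junction is singled out and called the \emph{input}.

\begin{lemma}\label{general}
There is $C_J\ge1$ such that the following holds for all the junctions above, all $\lambda\in\{\lambda_1,\dots,\lambda_N\}$ and all $L\ge1$. Any values of $P_Lb$ in the two other ports, together with any value of $q$ in the constrained problem with $d=0$, are produced by incoming amplitudes in the input alone, with rates at most $C_JL$. These amplitudes are given by a linear map of norm at most $e^{C_JL}$, which is continuous in $t$.
\end{lemma}

\textbf{Proof.} Let $v$ be a solution with data $(a',d')$ of norm one, where $a'$ vanishes in the input and has rates at most $L$. Let $b'$ be its outgoing amplitudes in the input. For a solution with $d=0$ and incoming amplitudes $a$ in the input alone, Green's formula gives
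\[
\langle a',b\rangle-\varepsilon^2d'q=\langle b',a\rangle .
\]
It therefore suffices to prove $\|P_{CL}b'\|\ge e^{-CL}$ and to take the right inverse of least norm.

Extend $v$ to $s<3$ in the three ducts. Its $L^2$ norm is at most $Ce^{3L}$, and its norm in the part $1<s<2$ of the input is at most $CH$, where $H=\|e^{-\rho}b'\|$. Apply (\ref{prop}) first in the extended junction, to reach a ball in each of the other ducts. Then apply it in these ducts, enlarged by reflection in their walls. We find that $|v|\le e^{CL}H^\gamma$ on their parts $1\le s\le2$, with a new $\gamma>0$. By (\ref{series}), $\|a'\|\le e^{CL}H^\gamma$.

In the constrained problem, the solution with data $(0,1)$ does not vanish identically in the input, by unique continuation. Hence $|d'|\le C(H+\|a'\|)$, uniformly in $t$ by compactness. Altogether,
\begin{equation}
\|e^{-\rho}b'\|\ge e^{-CL}. \label{lower}
\end{equation}
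Since $\|b'\|\le C$, the rates above $C'L$ contribute at most $Ce^{-C'L}$ to the left-hand side. We take $C'$ large. $\blacksquare$

\medskip
For the steps we need a bound on the rates which does not deteriorate as $R$ grows. It comes from counting changes of sign, by an argument of Gelfond's type (cf. \cite{NPS}). In $J(1,R)$ and $J(R,1)$ the variable $x_2$ separates, so modes with different $\mu$ do not interact.

\begin{lemma}\label{sharp}
Consider $J(1,R)$ or $J(R,1)$. Fix an odd $\mu$ and an integer $n\ge0$. Any values of the outgoing amplitudes with indices $(j,\mu)$, $j\le n$, in the two other ports are produced by incoming amplitudes with indices $(j,\mu)$, $j\le2n+1$, in the input. These are given by a linear map of norm at most $e^{C(n+\mu)}$, where $C$ depends only on $R$.
\end{lemma}

\textbf{Proof.} Put $K=n+\mu$, and let $P$ be the projection onto $j\le2n+1$ in the input, whose size we denote by $w$. Let $v$ have incoming amplitudes of norm one, with indices $(j,\mu)$, $j\le n$, in the two other ports. Let $b$ be its outgoing amplitudes in the input. As before, we have to show that $\|Pb\|\ge e^{-CK}$. By continuity we may assume that the incoming amplitude with $j=n$ is non-zero in both ports.

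The function $H(s)=\|e^{-s\rho}b\|$ is log-convex. Moreover $H(0)\le1$, and $H(1)\ge e^{-CK}$ by (\ref{lower}). Hence $H(s+1)\ge e^{-CK}H(s)$ for $s\ge0$. The rates with $j>2n+1$ are at least $cK$. We shall show that
\begin{equation}
\|Pb\|\le e^{-cKZ}H(Z) \label{contra}
\end{equation}
is impossible for a large integer $Z$ depending only on $R$. This will prove the lemma. The constants below do not depend on $Z$.

\emph{Closing the input.} We put a rigid wall at $s=Z$. To satisfy the Neumann condition there, add to $v$ the solution with incoming amplitudes $a$ in the input, where $a=e^{-2Z\rho}(b+\mathcal Sa)$ and $\mathcal S$ is the reflection operator of this port. Since $\|\mathcal S\|\le1$, the equation is solvable, and (\ref{contra}) gives $\|a\|\le2H(2Z)\le4e^{-cKZ}H(Z)$. Write the resulting solution, divided by $2H(Z)$, as $V(x_1,x_3)\sin\mu x_2$. Its trace on the wall has the coefficients $f=e^{-Z\rho}(b+\mathcal Sa)/H(Z)$, and
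\begin{equation}
\|f\|\ge\tfrac12,\qquad\|e^\rho f\|\le e^{CK},\qquad\|Pf\|\le5e^{-cKZ}. \label{trace}
\end{equation}
Let $F(y_1)$ be the trace of $V$. By the first two bounds, this cosine series is holomorphic and bounded by $e^{CK}$ for $|\operatorname{Im}y_1|<1/2$, and its maximum modulus on the real axis is at least $e^{-CK}$. Cartan's lower estimate for holomorphic functions then gives
\begin{equation}
\int_0^{\pi w}\log|F|\,dy_1\ge-CK. \label{cartan}
\end{equation}

\emph{Counting the changes of sign.} Far along each of the two other ducts the mode $j=n$ dominates in $C^1$. Cut these ducts at cross-sections on which $V$ changes sign exactly $n$ times. We obtain a closed simply connected polygon on which $V$ is continuous. It solves $\Delta V=\mu^2V$, with the Neumann condition outside the two cuts.

Every component of $\{V\ne0\}$ meets a cut. Otherwise the restriction of $V$ to it would be an admissible test function, and $\int(|\nabla V|^2+\mu^2V^2)$ over the component would vanish. Take points on the wall at which the signs of $F$ alternate, and join each of them to a cut within its component. Consecutive paths are disjoint. By planarity, their endpoints follow one another in order along the rest of the boundary. Hence $F$ changes sign at most $2n+1$ times.

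\emph{Conclusion.} Let $\Theta=\pm\prod_l\bigl(\cos(y_1/w)-\cos(y^l/w)\bigr)$, where $y^l\in(0,\pi w)$ are the points at which $F$ changes sign, and the sign is chosen so that $F\Theta\ge0$. Then $|\Theta|\le2^{2n+1}$, and the mean of $\log|\Theta|$ is at least $-(2n+1)\log2$. Jensen's inequality and (\ref{cartan}) give $\int F\Theta\,dy_1\ge e^{-CK}$. But $\Theta$ is a cosine polynomial of degree at most $2n+1$, so (\ref{trace}) gives $\int F\Theta\,dy_1\le e^{CK-cKZ}$. For large $Z$ this is a contradiction. $\blacksquare$

\section{Spectrum of the periodic canal}\label{sec4}

\subsection{Assembling the canal.}

The constants are chosen in the following order. Take $\theta$ from Theorem \ref{floor}. Let $\vartheta\le\theta/192$ be a negative power of $3$, and put $R=3\vartheta^{-2}$. Let $\mu_*$ be a power of $3$ with $\vartheta\mu_*\ge\max\{K_*,1\}$, and put $L_0=24\mu_*$. Build the resonators of Section \ref{reson} for this $L_0$, and take $C_J$ from Lemma \ref{general}. Let $\vartheta_1\le\theta/(48C_J)$ be a negative power of $3$. Choose $n_0$ with $\Gamma:=\vartheta_1^23^{n_0}\ge256$, and put $S=2n_0+1$.

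The canal consists of junctions, called \emph{stations}, numbered from left to right by the integers. Station $iS$, $i\in\mathbb Z$, is $J(1,1)$ with a resonator of type $i$ (mod $N$). It is followed by $n_0$ pairs $J(1,R)$, $J(R,1)$. Neighbouring stations are joined by ducts of length $\ell$. Each trench is continued by a vertical duct of length $D$ and ends with a piece $\{-1<z<h(y)\}$. The pattern repeats after $NS$ stations. It remains to determine $D$, $\ell$, the $N$ vectors $t$ and the $NS$ floors.

We shall construct one mode for each $i=1,\dots,N$. When dealing with it, we take $\lambda=\lambda_i$ and number the stations by $m$ so that station $iS$ has $m=0$. For $m\ge1$ define odd integers $\mu_m$ by
\[
\mu_{2k+1}=3^k\mu_*,\quad\mu_{2k+2}=\vartheta3^k\mu_*\quad(0\le k<n_0),\qquad\mu_S=\vartheta_13^{n_0}\mu_*,\qquad\mu_{m+S}=\Gamma\mu_m .
\]
If station $m$ is $J(w^-,w)$, put
\[
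\xi^m=(w^-\mu_m/w,\ \mu_m)\in\Xi_w,\qquad K_m=|\xi^m|,\qquad
L_m=\begin{cases}\theta K_m/8&\text{at a step},\\ \theta K_m/(2C_J)&\text{at a resonator}.\end{cases}
\]
Put also $K_0=L_0$. The numbers $K_m$, $L_m$ and $K_{m+1}$ are comparable, uniformly in $m$. From now on $c,C$ do not depend on $m$, $D$, $\ell$ or on the choice of the vectors $t$ and of the floors.

\begin{lemma}\label{seed}
For each $m\ge1$, with $d=0$ if the station is constrained, the following holds.
\begin{enumerate}
\item There are incoming amplitudes $p_m$ in the inlet, with rates at most $L_{m-1}/4$ and $\|p_m\|\le e^{CK_m}$, for which $q=0$ and both $b^\downarrow-e_{\xi^m}$ and $b^+$ contain only rates greater than $(1+c)K_m$.
\item Any values of $P_{L_m}b^+$, and of $q$ in the constrained case, are produced by incoming amplitudes in the trench with rates at most $\theta K_m/2$. These are given by a linear map of norm at most $e^{CK_m}$.
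\end{enumerate}
Both $p_m$ and this map are continuous in $t$.
\end{lemma}

\textbf{Proof.} At a step, apply Lemma \ref{sharp} with the inlet as input, $\mu=\mu_m$ and $n=2w^-\mu_m$. The uncontrolled outgoing rates exceed $|(2\xi^m_1,\xi^m_2)|\ge(1+c)K_m$, and the rates of $p_m$ are at most $6\mu_m$. At a resonator, apply Lemma \ref{general} with $L=2K_m$. Then the rates of $p_m$ are at most $3C_J\mu_m$.

It suffices to compare these bounds with $L_{m-1}/4$ for $m\le S+1$. We have $L_0=24\mu_1$, and the choice of the constants gives
\[
L_{2k+1}\ge\frac{\theta\mu_{2k+1}}8\ge24\mu_{2k+2},\qquad
L_{2k+2}\ge\frac{\theta R\mu_{2k+2}}8\ge24\cdot3^{k+1}\mu_*,\qquad
L_S\ge24\vartheta_1\mu_S=24\mu_{S+1}.
\]
Since also $3C_J\mu_S\le6\cdot3^{n_0}\mu_*$, the first assertion follows.

For the second, take the trench as input. At a resonator use Lemma \ref{general} with $L=L_m$. At a step use Lemma \ref{sharp} for every odd $\mu\le L_m$, with $n=\lfloor wL_m\rfloor$. The rates needed are then at most $4L_m=\theta K_m/2$. $\blacksquare$

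\medskip
Consider one of the $NS$ floors together with its periodic copies. As $i$ runs over $1,\dots,N$, the numbers $m$ of the corresponding stations run exactly once through a residue class modulo $S$. The vectors $\xi^m$ with $m\ge1$ in this class satisfy (\ref{lac}). We let the floor range over the corresponding set $\mathcal H$ of Theorem \ref{floor}. In this way every pair $(i,m)$ with $m\ge1$ has its own component $h_k$ of one of the floors, and every component belongs to exactly one pair.

\subsection{The fixed point.}

Let $a_m,b_m$ be the amplitudes at station $m$, and let $q_m$ be its multiplier. At constrained stations we take $d=1$ for $m=0$ and $d=0$ for $m\ne0$. The solutions in the stations join into a solution in the whole half-canal provided that
\begin{equation}
a_{m+1}^-=e^{-\ell\rho}b_m^+,\qquad a_m^+=e^{-\ell\rho}b^-_{m+1},\qquad a_m^\downarrow=e^{-D\rho}\mathcal R_me^{-D\rho}b_m^\downarrow, \label{match}
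\end{equation}
where $\mathcal R_m$ is the reflection operator of the floor at station $m$.

\begin{lemma}\label{fix}
One can choose $D$, $\ell$, the vectors $t$ and the floors so that, for every $i=1,\dots,N$, system (\ref{match}) has a solution with $\|a_m\|\le C2^{-|m|}$ and with $q_m=0$ for all $m\ge0$.
\end{lemma}

\textbf{Proof.} We choose first a small $r_0\in(0,1)$, then a large $D$, and then a large $\ell$. Put
\[
A_0=1,\quad A_{m+1}=A_me^{-\ell L_m/2},\qquad r_m=A_me^{-(1+3\theta/4)DK_m}\ \ (m\ge1),\qquad r_m=2^mr_0\ \ (m\le0).
\]
The unknowns are the $N$ vectors $t$, each in its ball $\mathcal B_i$, the $NS$ floors, and, for every $i$ and every $m\in\mathbb Z$, three vectors $Y_m^-,Y_m^+,Y_m^\downarrow\in\ell^2$ of norm at most $r_m$. They range over a closed convex subset of a countable product of Banach spaces.

\emph{The amplitudes.} For $m\le0$ put $a_m=Y_m$. For $m\ge1$ put
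\[
a_m^-=A_mp_m+Y_m^-,\qquad a_m^+=Y_m^+,\qquad a_m^\downarrow=f_m+Y_m^\downarrow ,
\]
where $f_m$ is supplied by the second part of Lemma \ref{seed} so that
\begin{equation}
P_{L_m}b_m^+=A_{m+1}e^{\ell\rho}p_{m+1},\qquad q_m=0. \label{target}
\end{equation}
The vector $p_m$ contributes nothing to the left-hand sides. For $m\ge0$ and large $\ell$,
\begin{equation}
\|A_{m+1}e^{\ell\rho}p_{m+1}\|\le A_me^{CK_m-\ell L_m/4}\le r_m. \label{tiny}
\end{equation}
Hence $\|f_m\|\le e^{CK_m}r_m$. It follows that $\|b_m\|\le A_me^{CK_m}$ for $m\ge0$, while $\|b_m\|\le Cr_m$ for $m<0$.

For $m\ge1$ write the wave which reaches the floor as
\[
e^{-D\rho}b_m^\downarrow=A_me^{-DK_m}(e_{\xi^m}+g_m).
\]
Lemma \ref{seed} and the definition of $r_m$ give $\|g_m\|\le e^{(C-cD)K_m}$. Put
\[
\beta_m=A_m^{-1}e^{DK_m}e^{D\rho}f_m-P_{\theta K_m}\mathcal R_mg_m .
\]
The rates of $f_m$ are at most $\theta K_m/2$, so the first term has norm at most $e^{(C-\theta D/4)K_m}$. For large $D$ we therefore have $\|g_m\|\le1$ and $\|\beta_m\|\le e^{-C_*K_m}$. The definition of $\beta_m$ is such that
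\begin{equation}
P_{\theta K_m}\mathcal R_me_{\xi^m}=\beta_m\quad\Longleftrightarrow\quad P_{\theta K_m}e^{-D\rho}\mathcal R_me^{-D\rho}b_m^\downarrow=f_m. \label{equiv}
\end{equation}

\emph{The map.} We replace the vectors $Y_m$ by
\[
\widetilde Y_{m+1}^-=(I-P_{L_m})e^{-\ell\rho}b_m^+,\qquad
\widetilde Y_m^+=e^{-\ell\rho}b_{m+1}^-,\qquad
\widetilde Y_m^\downarrow=(I-P_{\theta K_m})e^{-D\rho}\mathcal R_me^{-D\rho}b_m^\downarrow .
\]
Here $P_{L_m}$ is understood as zero for $m<0$, and $P_{\theta K_m}$ as zero for $m\le0$. The floor component which belongs to $(i,m)$ is replaced by $\mathcal T_k(h,\beta_m)$. The vector $t\in\mathcal B_i$ is replaced by
\[
\widetilde t=t-\mathbf B^{-1}\Bigl(q_0,\ \varepsilon^{-2}\bigl(P_{L_0}b_0^+-A_1e^{\ell\rho}p_1\bigr)\Bigr),
\]
computed for the mode $i$.

\emph{Invariance.} By (\ref{tiny}) and the bound on $a_0=Y_0$, the point $\widetilde t$ differs by $O(r_0)$ from the point in Lemma \ref{res}. So $\widetilde t\in\mathcal B_i$ if $r_0$ is small. For large $D$,
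\[
\|\widetilde Y_m^\downarrow\|\le2A_me^{-(1+\theta)DK_m}\le r_m\quad(m\ge1),\qquad
\|\widetilde Y_m^\downarrow\|\le e^{-2D}\|b_m\|\le r_m\quad(m\le0).
\]
For large $\ell$ and $m\ge0$,
\[
\|\widetilde Y_{m+1}^-\|\le A_{m+1}e^{CK_m-\ell L_m/2}\le r_{m+1},\qquad
\|\widetilde Y_m^+\|\le A_me^{CK_m-\ell L_m/2}\le r_m .
\]
For $m<0$ the bounds by $r_{m+1}$ and $r_m$ follow from $\|e^{-\ell\rho}\|\le e^{-\ell}$.

\emph{Conclusion.} Each component of the map depends continuously on the vectors $t$, the floors and finitely many $Y_m$. Its range is relatively compact, because it is either bounded and finite-dimensional or contains one of the compact factors $e^{-\ell\rho}$, $e^{-D\rho}$. The Schauder--Tychonoff theorem gives a fixed point.

At this point the equality $\widetilde t=t$ means that (\ref{target}) also holds for $m=0$. Theorem \ref{floor} shows that the equalities in (\ref{equiv}) hold for all $m\ge1$. Together with $\widetilde Y_m=Y_m$, these relations are exactly (\ref{match}). Finally, $\|a_m\|\le A_me^{CK_m}\le2^{-m}$ for $m\ge1$ and large $\ell$, and $\|a_m\|\le3r_m$ for $m\le0$. $\blacksquare$

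\subsection{Point spectrum and the other bands.}\label{last}

We now complete the proof of Theorem \ref{main}. Fix $\lambda\in\{\lambda_1,\dots,\lambda_N\}$. Number from left to right, by $n\in\mathbb Z$, all resonators of the types $i$ with $\lambda_i=\lambda$. Let $\overline\psi_n$ be the mean of $\psi$ over the top of the first well of the $n$-th of them.

By Lemma \ref{fix} and periodicity, for each $n$ there is an exponentially decaying $H^1$ function $u^n$ in the half-canal such that
\begin{equation}
\int\nabla u^n\cdot\nabla\psi-\varepsilon^2\lambda\int_\Lambda u^n\psi=\varepsilon^2\sum_kq^n_k\,\overline\psi_k,\qquad\overline{u^n}_k=\delta_{n,k},\qquad q^n_k=0\ \text{ for }k\ge n. \label{global}
\end{equation}
Here $\psi$ is any $H^1$ function vanishing at $x_2=0$. Take $\psi=u^k$. The left-hand side is symmetric, so $q^n_k=q^k_n$. Hence \emph{all} the multipliers vanish. The odd extensions of the functions $u^n$ in $x_2$ are therefore trapped modes of the full symmetric canal, with the eigenvalue $\varepsilon^2\lambda$.

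Let $\Phi_i$ be the mode which belongs to station $iS$, $i=1,\dots,N$. For every $\eta$ the series
\[
\sum_{l\in\mathbb Z}e^{\sqrt{-1}\,l\eta}\,\Phi_i(x_1-lT,x_2,x_3)
\]
converges in $H^1$ on a period and is a quasi-periodic eigenfunction. The functions corresponding to equal values $\lambda_i$ are linearly independent, by the second relation in (\ref{global}). Thus (\ref{floquet}) contains $\varepsilon^2\lambda_1,\dots,\varepsilon^2\lambda_N$, multiplicities included.

It remains to count the eigenvalues. One period of the full canal contains $4N$ wells. By (\ref{highmodes}), the quotient is at least $2\varepsilon^2\lambda_+$ on the functions with zero means over their tops. The max-min principle gives $M_{4N+1}(\eta)>\varepsilon^2\lambda_+$.

Next consider the continuous functions which vanish below the lid, are constant in the wells and linear along the tubes, and take equal values in the two mirror-symmetric first wells of each resonator. On one period they form a space of dimension $3N$, admissible for every $\eta$. The tubes of weight $t_0$ carry no energy, so (\ref{lowmodes}) gives $M_{3N}(\eta)<\varepsilon^2\lambda_-$.

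Hence at most $N$ entries of (\ref{floquet}) lie in $[\varepsilon^2\lambda_-,\varepsilon^2\lambda_+]$, and
\[
M_{3N+i}(\eta)=\varepsilon^2\lambda_i,\qquad i=1,\dots,N,\quad\eta\in[0,2\pi].
\]
The dilation $x\mapsto\varepsilon^2x$ divides all eigenvalues by $\varepsilon^2$ and gives the canal required in Theorem \ref{main}. $\blacksquare$

\section{Concluding remarks}

In the canal of Theorem \ref{main}, every finite-energy motion with spectral support in $[\lambda_-,\lambda_+]$ is a sum of at most $N$ standing waves. Its energy in the region $|x_1|>r$ tends to zero as $r\to\infty$, uniformly in time. This localization involves no disorder, and the water domain is connected.

The theorem can also be read as a statement about the Laplace operator in a three-dimensional periodic waveguide. With the Neumann condition on the rigid boundary and the Robin condition $\partial_n\Phi=\lambda_i\Phi$ on $\Lambda$, this operator has zero as an eigenvalue of infinite multiplicity.

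The construction lies outside the situations covered by \cite{SW,SS,Fr}. It needs two transverse directions, since the wave oscillates mainly in $x_2$ where the canal widens and mainly in $y_1$ where it narrows. It also has a preferred direction: each trench has the size of the duct which follows the step, so the canal is not symmetric under a reversal of $x_1$.

The lid and the edges are used in the proof. The lid confines the free surface to the wells, and the right angles between the floors and the walls allow the reflections in Section \ref{sec2}. Canals with a connected free surface or with a $C^\infty$ boundary are not treated here.

\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, The stability for the Cauchy problem for elliptic equations, Inverse Problems 25 (2009), 123004.

\bibitem{BRT} F. Bakharev, K. Ruotsalainen, J. Taskinen, Spectral gaps for the linear surface wave model in periodic channels, arXiv:1212.6615.

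\bibitem{CDN} G. Cardone, T. Durante, S.A. Nazarov, Water-waves modes trapped in a canal by a body with the rough surface, arXiv preprint, October 2009.

\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.

\bibitem{ELV} D.V. Evans, M. Levitin, D. Vassiliev, Existence theorems for trapped modes, J. Fluid Mech. 261 (1994), 21--31.

\bibitem{Fi} N. Filonov, Second-order elliptic equation of divergence form having a compactly supported solution, J. Math. Sci. 106 (2001), 3078--3086.

\bibitem{Fr} L. Friedlander, On the spectrum of a class of second order periodic elliptic differential operators, Comm. Math. Phys. 229 (2002), 49--55.

\bibitem{KLP} S. Krymskii, A. Logunov, F. Pagano, Eigenfunctions with double exponential rate of localization, arXiv:2501.15354.

\bibitem{Ku} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53 (2016), 343--414.

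\bibitem{KMV} N. Kuznetsov, V. Maz'ya, B. Vainberg, Linear Water Waves: A Mathematical Approach, Cambridge University Press, 2002.

\bibitem{LMS} C. Lacave, M. M\'enard, C. Sulem, Bloch-Floquet band gaps for water waves over a periodic bottom, arXiv:2403.00114.

\bibitem{LR} G. Lebeau, L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.

\bibitem{NPS} F. Nazarov, L. Polterovich, M. Sodin, Sign and area in nodal geometry of Laplace eigenfunctions, Amer. J. Math. 127 (2005), 879--910.

\bibitem{Na} S.A. Nazarov, Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide, Funct. Anal. Appl. 47 (2013), 195--209.

\bibitem{NT} S.A. Nazarov, J. Taskinen, Band-gap structure of the spectrum of the water-wave problem in a shallow canal with a periodic family of deep pools, arXiv:2008.13552.

\bibitem{SS} E. Shargorodsky, A.V. Sobolev, Quasiconformal mappings and periodic spectral problems in dimension two, J. Anal. Math. 91 (2003), 67--103.

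\bibitem{SW} A.V. Sobolev, J. Walthoe, Absolute continuity in periodic waveguides, Proc. London Math. Soc. 85 (2002), 717--741.

\bibitem{Th} L.E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{Ur} F. Ursell, Trapping modes in the theory of surface waves, Proc. Cambridge Philos. Soc. 47 (1951), 347--358.

\end{thebibliography}

\end{document}
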